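\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of transience for $M(3,2,1)$]{A short proof of transience for the\\ balanced excited random walk $M(3,2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Peres and Qin that the balanced
excited random walk $M(3,2,1)$ is transient. As in their work, the first
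step out of a vertex may be planar with any probability
$\theta\in(0,1]$, and every vertex is shown to have a finite expected
number of visits. A comparison of two copies of the height along a common
planar path shows that the walk seldom meets the older part of its range.
A negative power of the distance then serves as a Lyapunov function. The
proof also sharpens the known decay of the Green function.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

The excited random walk of Benjamini and Wilson \cite{BW} receives a
drift whenever it stands at a new vertex. Benjamini, Kozma and Schapira
\cite{BKS} asked what happens if a new vertex changes the available
directions instead, so that the walk remains a martingale. The walk
$M(d,d_1,d_2)$ on $\ZZ^d$ leaves a new vertex by a simple random walk step
in the first $d_1$ coordinates, and an old vertex by such a step in the
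last $d_2$ coordinates. The cases $d_1+d_2=d$ come from \cite{BKS}, and
the cases $d_1+d_2>d$ from Camarena, Panizo and Ram\'irez \cite{CPR}.

Transience of $M(4,2,2)$ was proved in \cite{BKS}, and transience of
$M(3,1,2)$ and $M(3,2,1)$ was conjectured there. Peres, Popov and Sousi
\cite{PPS} gave a trace condition on covariance matrices that ensures
transience for any adapted choice among finitely many centered step laws.
The degenerate laws of these two walks do not satisfy it. Peres, Schapira
and Sousi \cite{PSS} settled $M(3,1,2)$ with a defocusing estimate for
martingales. Recently Peres and Qin \cite{PQ} settled $M(3,2,1)$ and
$M(3,3,1)$, and Qin \cite{Qin} treated the remaining cases with $d\ge3$.

\subsection{Main results}

Regard $\ZZ^3=\ZZ^2\times\ZZ$ as a union of \emph{columns}
$\{v\}\times\ZZ$, and call the last coordinate the \emph{height}. Fix
$\theta\in(0,1]$, and let $(S_t)_{t\ge0}$ be the following walk from the
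origin. When it leaves a vertex for the first time, its step equals each
of $\pm e_1,\pm e_2$ with probability $\theta/4$ and each of $\pm e_3$
with probability $(1-\theta)/2$. When it leaves that vertex again, its
step equals each of $\pm e_3$ with probability $1/2$. Put
\[
 G(x):=\EE\sum_{t\ge0}\ind_{\{S_t=x\}}.
\]
We give a new proof of the main theorem of \cite{PQ}.

\begin{theorem}[Peres and Qin]\label{thm:main}
Let $\theta\in(0,1]$. Then $G(x)<\infty$ for all $x\in\ZZ^3$, and hence
almost surely no vertex is visited infinitely often. This covers
$M(3,2,1)$, where $\theta=1$, and $M(3,3,1)$, where $\theta=2/3$.
\end{theorem}

With no further work, the argument gives
\begin{equation}\label{eq:decay}
 G(x)\le C\exp\left(-\frac{c\log r}{(\log\log r)^4}\right),
 \qquad r=\|x\|_1+16.
\end{equation}
This improves on the bound $C_a(\log r)^{-a}$, for every $a>0$, in
\cite[(1.2)]{PQ}. The range estimates of \cite{PQ} are not considered
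here.

\subsection{Why the proof is shorter}

Observe the walk only when it discovers a new vertex. After $n$
discoveries, a recently used column typically contains about $\log n$
visited vertices. If they are consecutive, the next change of height can
have variance of order $(\log n)^2$, which is just too large for
defocusing. Peres and Qin lower this to $(\log n)^{3/2}$ on average over
long windows. They use an occupation identity in each column, Fourier
inversion, estimates on the bias of a planar bridge and a last-visit
decomposition. They then extend the defocusing theorem of \cite{PSS}.

Our observation is that the vertices visited before a block of
discoveries hardly affect the variance in that block. This lowers the
average variance to $(\log\log n)^4$, conditionally on the past. At that
size the elementary Lyapunov function of \cite{PPS} is enough, and none
of the tools just listed is needed. Apart from basic martingale facts,
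the only result we quote is the planar heat kernel bound
\eqref{eq:kernel}.

Several ingredients are borrowed. Conditioning on the planar path to
obtain a height martingale is due to \cite{PSS}. The decomposition into
excursions, both parts of Lemma \ref{lem:basic}, and the counting of
visits by excursions follow \cite{PQ}. Lemma \ref{lem:lyapunov} is the
computation of \cite{PPS} with the constants tracked. Qin \cite{Qin}, for
other balanced walks, also combines a Lyapunov function of slowly
vanishing exponent with a bound on returns to the past. His bound comes
from a planar projection, while ours comes from the height. It rests on
Lemma \ref{lem:collision}, which applies the familiar Tanaka argument to
the difference of two independent copies. That lemma is a discrete
relative of Krylov's occupation estimate \cite[Chapter 2]{Krylov} and of
the $L^2$ duality estimate of Pierre and Schmitt \cite{PS}. What is new is
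its use in Proposition \ref{prop:block}.

\subsection{Outline of the proof}

Up to discovery $2n$, with overwhelming probability, no column contains
more than $\ell\approx(\log n)^3$ visited vertices. Cut the discoveries
into blocks of length $m=\ell^{16}$, and fix the planar path in one block.
Two independent copies of the height can meet and then move only about
$\sqrt m$ times, up to powers of $\ell$. By Cauchy--Schwarz, a single copy
meets the vertices visited before the block only about $m^{3/4}$ times,
again up to powers of $\ell$. All other height jumps are bounded by the
planar local time within the block, which is $O((\log m)^2)$. So the
height variance of a block lies between $cm$ and $Cm(\log m)^4$. After a
rescaling of the height, $|y|^{-\alpha}$ is therefore a supermartingale
along the blocks, with $\alpha$ of order $(\log\log n)^{-4}$. The
probability of a return between discoveries $n$ and $2n$ is then at most
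$Cn^{-c\alpha}$, which is summable over dyadic $n$.

Section \ref{sec:prelim} sets up the process. Section \ref{sec:vertical}
bounds the variance of a block, Section \ref{sec:lyapunov} contains the
Lyapunov computation, and Section \ref{sec:transience} combines the two.

\section{Notation and preliminary estimates}\label{sec:prelim}

The letters $c,C$ stand for positive constants that depend at most on
$\theta$ and may differ between occurrences.

\subsection{The process and basic estimates}

For a finite set $A\subset\ZZ^3$, let $\|A\|$ be the largest number of
points of $A$ in one column. A \emph{state} is a pair $(A,w)$ with $A$
finite and $w\in\ZZ^3\setminus A$. Let $Y_1,Y_2,\ldots$ be independent
vectors in $\ZZ^2$, equal to $0$ with probability $1-\theta$ and to each
of the four unit vectors with probability $\theta/4$. Starting from
$A_0=A$ and $W_0=(U_0,H_0)=w$, define for $j\ge1$
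\[
 A_j=A_{j-1}\cup\{W_{j-1}\},\qquad U_j=U_{j-1}+Y_j.
\]
From $(U_j,H_{j-1})$ run a vertical simple random walk, using new
independent signs, until it first stands outside $A_j$. This may take no
steps at all. We call this path \emph{excursion $j$}, and write $D_j$ for
its number of steps and $W_j=(U_j,H_j)$ for its endpoint. Then
$(A_j,W_j)$ is a time-homogeneous Markov chain on states. Denote its law
by $\PP_{A,w}$, and put $\PP=\PP_{\varnothing,0}$.

Under $\PP$, joining the excursions by the nonzero planar steps $Y_j$
produces the walk $S$. Indeed, $W_0,W_1,\ldots$ are the vertices of the
joined path in order of discovery. If $Y_j\ne0$, the first step out of
$W_{j-1}$ is $Y_j$. If $Y_j=0$, excursion $j$ starts at $W_{j-1}\in A_j$,
so that step is vertical and symmetric. All other steps are symmetric
vertical steps out of vertices that have been left before.

Let $I_j$ be the largest integer interval containing $H_{j-1}$ with
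$\{U_j\}\times I_j\subseteq A_j$, and let $I_j=\varnothing$ if
$(U_j,H_{j-1})\notin A_j$. Write
\[
 \xi_j=H_j-H_{j-1},\qquad \FF_j=\sigma(W_0,\ldots,W_j),\qquad
 \GG_j=\FF_j\vee\sigma(U),
\]
where $U=(U_j)_{j\ge0}$ is the entire planar path. The maximal local time
$\Lambda_n=\max_v\#\{0\le i\le n:U_i=v\}$ satisfies
$1\le\Lambda_n\le n+1$ and
\begin{equation}\label{eq:thick}
 |I_j|\le\|A_j\|\le\|A\|+\Lambda_n\qquad(1\le j\le n).
\end{equation}

\begin{lemma}\label{lem:basic}
The following hold under every $\PP_{A,w}$, for all $j\ge1$.
\begin{enumerate}
\item[(a)] Excursion $j$ stays within distance $|I_j|$ of its starting
point, and
\[
 \ind_{\{I_j\ne\varnothing\}}\le|\xi_j|\le|I_j|,\qquad
 \EE_{A,w}[\xi_j\mid\GG_{j-1}]=0,\qquad
 \EE_{A,w}[D_j\mid\GG_{j-1}]\le|I_j|^2.
\]
\item[(b)] $\EE_{A,w}[\xi_j^2+\xi_{j+1}^2]\ge1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $H_{j-1}$ and $I_j$ are $\GG_{j-1}$-measurable, and the signs of
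excursion $j$ are independent of $\GG_{j-1}$. So, given $\GG_{j-1}$, the
height performs a simple random walk from $H_{j-1}$ until it is outside
$I_j$. This gives the pathwise bounds in (a). By optional stopping,
$\xi_j$ has conditional mean zero, and $D_j$ has the same conditional mean
as $\xi_j^2$.

The law of $Y_j$ is symmetric and has at most five atoms, so the event
$\{Y_{j+1}=-Y_j\}$ has probability at least $1/5$. On this event, if
$\xi_j=0$, then excursion $j+1$ starts at $W_{j-1}\in A_{j+1}$, and hence
$|\xi_{j+1}|\ge1$. This proves (b).
\end{proof}

\subsection{Estimates for the planar walk}

The law of $U-U_0$ does not depend on the initial state. The local central
limit theorem \cite[Chapter 2]{LL} gives
\begin{equation}\label{eq:kernel}
 \sup_{v\in\ZZ^2}\PP(U_n=v)\le C/n\qquad(n\ge1).
\end{equation}
We also need a crude form of the local time bound of Erd\H{o}s and Taylor
\cite{ET}.

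\begin{lemma}\label{lem:local}
For $n\ge2$ and $s\ge0$,
\[
 \PP(\Lambda_n>s)\le3n\,e^{-cs/\log n}
 \qquad\text{and}\qquad \EE\Lambda_n^4\le C(\log n)^8.
\]
\end{lemma}

\begin{proof}
Let $L$ count the returns of $U$ to its starting point in $n$ steps. By
\eqref{eq:kernel} and Markov's inequality, $\PP(L\ge a)\le1/2$ for some
positive integer $a\le C\log n$. The strong Markov property then gives
$\PP(L\ge ka)\le2^{-k}$ for integers $k\ge0$. If $\Lambda_n>ka$, there is
$i\le n$ such that $U$ returns to $U_i$ at least $ka$ times in the $n$
steps after $i$. Thus $\PP(\Lambda_n>ka)\le(n+1)2^{-k}$, which yields the
tail bound. It follows that
$\PP(\Lambda_n>C(\log n)^2+s)\le e^{-cs/\log n}$, and integration gives
the moment bound.
\end{proof}

\section{Vertical variance estimates}\label{sec:vertical}

Fix a state $(A,w)$ and an integer $m\ge1$. In this section $Q$ denotes
$\PP_{A,w}$ conditioned on the planar path $U$, and
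\[
 k=\|A\|+\Lambda_m.
\]
Under $Q$ the number $k$ is constant. By \eqref{eq:thick} and
Lemma \ref{lem:basic}(a), $(H_j)_{j\le m}$ is a $Q$-martingale whose jumps
are at most $k$.

\subsection{A collision estimate}

\begin{lemma}\label{lem:collision}
Let $q_j(h)=Q(H_{j-1}=h,\ I_j\ne\varnothing)$. Then
\[
 \sum_{j=1}^m\sum_{h\in\ZZ}q_j(h)^2\le(2k^2m)^{1/2}.
\]
\end{lemma}

\begin{proof}
Run a second copy of the chain, with the same initial state and the same
planar path but with independent vertical signs. We keep the letter $Q$
for the joint law. Let $H'$ be the height of the second copy, and put
$Z_j=H_j-H'_j$. Given the history $\mathcal H_{j-1}$ of both copies up to
index $j-1$, their next height jumps are independent and centered.
Jensen's inequality for the jump of $H'$ gives the first inequality in
\[
 \EE_Q\bigl[|Z_j|\bigm|\mathcal H_{j-1}\bigr]
 \ge\EE_Q\bigl[|Z_{j-1}+\xi_j|\bigm|\mathcal H_{j-1}\bigr]
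 \ge|Z_{j-1}|+\ind_{\{Z_{j-1}=0,\ I_j\ne\varnothing\}}.
\]
The second follows from $|\xi_j|\ge\ind_{\{I_j\ne\varnothing\}}$ if
$Z_{j-1}=0$, and from Jensen's inequality otherwise. By independence of
the copies,
\[
 Q(Z_{j-1}=0,\ I_j\ne\varnothing)
 =\sum_h q_j(h)\,Q(H'_{j-1}=h)\ge\sum_h q_j(h)^2.
\]
Take expectations and sum over $j$. As $Z_0=0$, we obtain
\[
 \sum_{j=1}^m\sum_h q_j(h)^2\le\EE_Q|Z_m|
 \le(\EE_QZ_m^2)^{1/2}\le(2k^2m)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Vertical displacement in a block}

\begin{proposition}\label{prop:block}
There is $C_1=C_1(\theta)$ such that, for every even $m\ge2$ and every
state $(A,w)$ with $\|A\|\le m^{1/16}$,
\[
 \frac m{10}\le\EE_{A,w}\bigl[(H_m-H_0)^2\bigr]\le C_1m(\log m)^4.
\]
\end{proposition}

\begin{proof}
The middle term equals $\sum_{j=1}^m\EE_{A,w}\xi_j^2$, so the lower bound
follows from Lemma \ref{lem:basic}(b).

For the upper bound, work first under $Q$. Call an index $j\le m$
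\emph{old} if $\{U_j\}\times I_j$ meets the initial set $A$. If $j$ is not
old, this segment consists of points among $W_0,\ldots,W_{j-1}$, and
therefore $|\xi_j|\le|I_j|\le\Lambda_m$. If $j$ is old, then
$I_j\ne\varnothing$ and, as $|I_j|\le k$, the height $H_{j-1}$ belongs to
\[
 B_j=\{h\in\ZZ:\ |h-h'|<k\text{ for some $h'$ with }(U_j,h')\in A\}.
\]
This set is deterministic under $Q$ and has at most $2k\|A\|\le2k^2$
elements. By Cauchy--Schwarz and Lemma \ref{lem:collision},
\[
 \EE_Q\,\#\{\text{old indices}\}
 \le\sum_{j=1}^m\sum_{h\in B_j}q_j(h)
 \le(2k^2m)^{1/2}\Bigl(\sum_{j=1}^m\sum_h q_j(h)^2\Bigr)^{1/2}
 \le(2k^2m)^{3/4}.
\]
Each old index has $\xi_j^2\le k^2$. Since $k\ge1$ and
$k^4\le8(m^{1/4}+\Lambda_m^4)$, we get
\[
 \EE_Q\sum_{j=1}^m\xi_j^2
 \le m\Lambda_m^2+2k^4m^{3/4}
 \le m\Lambda_m^2+16m+16m^{3/4}\Lambda_m^4.
\]
Now average over $U$. By Lemma \ref{lem:local}, the result is at most
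$Cm(\log m)^4+Cm^{3/4}(\log m)^8$, and the second term is bounded by a
constant multiple of the first.
\end{proof}

\section{A Lyapunov estimate}\label{sec:lyapunov}

Here and below, $|y|$ is the Euclidean norm of a vector $y$.

\begin{lemma}\label{lem:lyapunov}
There is an absolute constant $C_0\ge2$ for which the following holds. Let
$b,\sigma\ge1$ and $0<2\alpha\le\lambda\le1$. Suppose that $\Delta$ is a
centered random vector in $\RR^3$ with $|\Delta|\le b$ and covariance
matrix $\sigma^2\operatorname{diag}(1,1,\lambda)$. Then
\[
 \EE|y+\Delta|^{-\alpha}\le|y|^{-\alpha}
 \qquad\text{whenever }|y|\ge C_0b^3/\alpha.
\]
\end{lemma}

\begin{proof}
Put $\omega=y/|y|$. The Hessian of $|\cdot|^{-\alpha}$ at $y$ is
$\alpha|y|^{-\alpha-2}((\alpha+2)\omega\omega^{\mathsf T}-\mathrm{Id})$.
Since $|y|\ge2b$, the third derivatives are at most
$C\alpha|y|^{-\alpha-3}$ in absolute value within distance $b$ of $y$,
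with $C$ absolute. Moreover $\EE\langle\omega,\Delta\rangle^2\le\sigma^2$
and $\EE|\Delta|^2=(2+\lambda)\sigma^2$. Taylor's formula gives
\[
 \EE|y+\Delta|^{-\alpha}-|y|^{-\alpha}
 \le\alpha|y|^{-\alpha-2}
 \left(\frac{\sigma^2}2(\alpha-\lambda)+\frac{Cb^3}{|y|}\right)
 \le\alpha|y|^{-\alpha-2}\left(-\frac\alpha2+\frac{C\alpha}{C_0}\right).
\]
This is negative when $C_0$ is large.
\end{proof}

\section{Transience}\label{sec:transience}

We now work under $\PP$, and fix $x=(u,z)\in\ZZ^2\times\ZZ$. For large
$n$, put $\ell=2\lceil(\log n)^3\rceil$ and
\[
 E_n=\{\Lambda_{2n}\le\ell\}\cap
 \bigcup_{n<j\le2n}\{U_j=u,\ |H_{j-1}-z|\le\ell\}.
\]

\begin{proposition}\label{prop:return}
There is $n_0=n_0(\theta)$ such that, for all $n\ge n_0$ and all $x$,
\[
 \PP(E_n)\le C\exp\left(-\frac{c\log n}{(\log\log n)^4}\right).
\]
\end{proposition}

\begin{proof}
Set
\[
 m=\ell^{16},\qquad K=\frac{2C_1(\log m)^4}{\theta},\qquad
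 \alpha=\frac1{10K},\qquad b=3m^2.
\]
Then $m$ is even, $\alpha\ge c(\log\log n)^{-4}$, and $b^3/\alpha$ is
bounded by a power of $\log n$. Take $n_0$ so large that $K\ge1$,
$\theta m\ge2$ and $C_0b^3/\alpha\le n^{1/8}$ for $n\ge n_0$. Sample the
chain at the indices $j_i=n+im$, and let
\[
 X_i=\left(U_{j_i}-u,\ \frac{H_{j_i}-z}{\sqrt K}\right)\in\RR^3,
 \qquad i\ge0.
\]

Condition on $\FF_{j_i}$ and suppose that $\|A_{j_i}\|\le\ell$. By the
Markov property, the next $m$ excursions are those of a chain started from
the state $(A_{j_i},W_{j_i})$. By \eqref{eq:thick}, each of their height
jumps is at most $\ell+m+1\le2m$, so $|X_{i+1}-X_i|\le b$. The planar part
of $X_{i+1}-X_i$ is centered, with covariance $\theta m/2$ times the
identity. The vertical part is centered even given $U$, so it is
uncorrelated with the planar part. By Proposition \ref{prop:block}, the
covariance matrix of $X_{i+1}-X_i$ is therefore
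\[
 \frac{\theta m}2\operatorname{diag}(1,1,\lambda)
 \qquad\text{with}\qquad 2\alpha\le\frac1{5\theta K}\le\lambda\le1.
\]
Let $\rho$ be the first $i$ with $|X_i|\le n^{1/8}$ or
$\|A_{j_i}\|>\ell$. On the event $F=\{|U_n-u|>n^{1/4}\}\in\FF_n$,
Lemma \ref{lem:lyapunov} shows that $|X_{i\wedge\rho}|^{-\alpha}$ is a
nonnegative supermartingale for $(\FF_{j_i})_{i\ge0}$. Its initial value
is at most $n^{-\alpha/4}$.

Suppose that $E_n$ occurs, let $j$ be an index as in its definition, and
choose $i$ with $j_i<j\le j_{i+1}$. By \eqref{eq:thick}, the sets
$A_0,\ldots,A_{2n}$ have at most $\ell$ points in each column, and the
first $2n$ height jumps are at most $\ell$. Hence
$|X_i|\le m+m\ell\le b\le n^{1/8}$. It follows that $\rho\le i$ and
$|X_\rho|\le n^{1/8}$, so on $E_n\cap F$ the supermartingale reaches the
level $n^{-\alpha/8}$. The maximal inequality for nonnegative
supermartingales gives $\PP(E_n\cap F)\le n^{-\alpha/8}$. Finally,
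$\PP(F^c)\le Cn^{-1/2}$ by \eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and \eqref{eq:decay}]
Let $N_j\le D_j+1$ be the number of visits of excursion $j$ to $x$,
endpoints included. Every positive time of $S$ belongs to some excursion,
so
\[
 G(x)\le\ind_{\{x=0\}}+\sum_{j\ge1}\EE N_j.
\]
By Lemma \ref{lem:basic}(a),
\begin{equation}\label{eq:visits}
 \EE[N_j\mid\GG_{j-1}]\le
 (1+|I_j|^2)\,\ind_{\{U_j=u,\ |H_{j-1}-z|\le|I_j|\}}.
\end{equation}
In particular $\EE N_j\le1+j^2$, because $|I_j|\le|A_j|=j$.

Let $n\ge n_0$, and sum the right side of \eqref{eq:visits} over
$n<j\le2n$. At most $\Lambda_{2n}$ of these indices have $U_j=u$, and each
has $|I_j|\le\Lambda_{2n}$. So the sum is at most $2\Lambda_{2n}^3$, and it
vanishes on $\{\Lambda_{2n}\le\ell\}\setminus E_n$. By
Proposition \ref{prop:return} and Lemma \ref{lem:local},
\begin{equation}\label{eq:dyadic}
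 \sum_{n<j\le2n}\EE N_j
 \le2\ell^3\,\PP(E_n)+2(2n+1)^3\,\PP(\Lambda_{2n}>\ell)
 \le C\exp\left(-\frac{c\log n}{(\log\log n)^4}\right).
\end{equation}
For $n=2^i$ the right side is at most $C\exp(-ci/(\log i)^4)$, which is
summable in $i$. Thus $\sup_xG(x)<\infty$. Since $\ZZ^3$ is countable,
almost surely every vertex is visited finitely often, and the theorem is
proved.

For \eqref{eq:decay}, we may now assume that $\|x\|_1$ is large.
Excursion $j$ lies in $\{W_0,\ldots,W_j\}$, a connected set of $j+1$
vertices containing the origin. Hence $N_j=0$ for $j<\|x\|_1$, and it
suffices to sum \eqref{eq:dyadic} over $n=2^i\ge\|x\|_1/2$. As
$i/(\log i)^4$ is eventually increasing, this gives \eqref{eq:decay} with
a smaller $c$.
\end{proof}

\end{document}
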